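\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\An}[1]{\mathbf{A}^{#1,\mathrm{an}}_{k}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Hs}{\mathscr{H}}

\begin{document}

\title[Polynomial approximation, one line at a time]
{Polynomial approximation of Berkovich spaces,\\ one line at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of J.~Poineau, over a maximally complete field, the hull of a compact subset of an affine Berkovich space with respect to polynomials of bounded degree is cut out by finitely many of them. We give a short self-contained proof, in which only one scalar is optimized at a time. We then deduce the approximation of points of the line and the definability of the types attached to points.
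\end{abstract}

\maketitle

\section*{Introduction}

A point of V.~Berkovich's affine space $\An{n}$ prescribes an absolute value for every polynomial in $n$~variables over the valued field~$k$. When $n=1$ and $k$ is algebraically closed and maximally complete, a single disc encodes all these values. No such description is available in general.

J.~Poineau showed that finitely many data still suffice if $k$ is maximally complete and the degree is bounded. Given a non-empty compact subset~$K$ of~$\An{n}$, for instance a point, finitely many inequalities of degree at most~$\bd$ define a set on which every polynomial of degree at most~$\bd$ has the same supremum as on~$K$ (\cite{Poineau}, theorem~2.2).

His proof takes a best approximation of each monomial by the space of polynomials of lower degree. For its existence, it quotes the fact that finite-dimensional normed spaces over~$k$ are spherically complete. The theorem may also be derived from the classical existence of orthogonal bases, and this is the shortest route we know in the literature. The usual proofs of that result again establish the spherical completeness of larger and larger subspaces, or else go through the Hahn--Banach theorem.

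This note shows that both tools can be dispensed with. Instead of enlarging a subspace, we divide by a line, and any line will do. The induction then only needs a shortest vector on an affine line, which is provided directly by the hypothesis on the discs of~$k$. The complete proof consists of lemma~\ref{lem:line}, lemma~\ref{lem:gen} and the few lines that follow theorem~\ref{thm:main}. The statements are known; what we contribute is the argument, which is compared with earlier ones in remarks~\ref{rem:compare} and~\ref{rem:credit}.

In the last section, we deduce the main application of~\cite{Poineau}, namely E.~Hrushovski and F.~Loeser's result on the definability of the types attached to points.

\section{Approximation along a line}

Throughout, $k$ is a field that is maximally complete for a non-Archimedean absolute value, which may be trivial. As in~\cite{Poineau}, we use this hypothesis in the equivalent form of spherical completeness (see~\cite{Kaplansky}): closed discs of~$k$ that form a chain for inclusion have a common point.

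By a semi-norm on a $k$-vector space~$V$, we mean a map $\|.\|\colon V\to\R_{+}$ such that $\|av\|=|a|\,\|v\|$ and $\|v+w\|\le\max(\|v\|,\|w\|)$ for all $a\in k$ and $v,w\in V$.

\begin{lemma}\label{lem:line}
Let $V$ be a semi-normed $k$-vector space and let $v,e\in V$. The set $v+ke$ has an element of least semi-norm.
\end{lemma}
\begin{proof}
The sets $B_{r}=\{a\in k \mid \|v+ae\|\le r\}$ increase with~$r$. If $a\in B_{r}$, the ultrametric inequality gives
\[B_{r}=\{b\in k \mid |b-a|\,\|e\|\le r\},\]
which is a closed disc or the whole of~$k$. The non-empty~$B_{r}$ thus have a common point~$b$. Taking $r=\|v+ae\|$, we get $\|v+be\|\le\|v+ae\|$ for every $a\in k$.
\end{proof}

We call such an element a \emph{shortest representative} of the class $\bar v\in V/ke$, and we write
\[\|\bar v\|=\min_{a\in k}\|v+ae\|.\]
This is the usual quotient semi-norm on~$V/ke$. Its two axioms follow by scaling and by adding shortest representatives.

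\section{Approximation in arbitrary dimension}

\begin{lemma}\label{lem:gen}
Let $V$ be a semi-normed $k$-vector space of finite dimension~$N$. There exist $e_{1},\dots,e_{N}\in V$ such that every $v\in V$ may be written
\[v=a_{1}e_{1}+\dots+a_{N}e_{N},\quad\text{with } a_{i}\in k \text{ and } \|a_{i}e_{i}\|\le\|v\| \text{ for all } i.\]
\end{lemma}
\begin{proof}
We argue by induction on~$N$, the case $N=0$ being trivial. Let $e_{N}$ be any non-zero vector. The induction hypothesis provides $N-1$ classes in~$V/ke_{N}$. Let $e_{1},\dots,e_{N-1}$ be shortest representatives of them. Given $v\in V$, we may write $\bar v=\sum_{i<N}a_{i}\bar e_{i}$ with
\[\|a_{i}e_{i}\|=\|a_{i}\bar e_{i}\|\le\|\bar v\|\le\|v\|\qquad(i<N).\]
The difference $v-\sum_{i<N}a_{i}e_{i}$ is of the form $a_{N}e_{N}$, and its semi-norm is at most~$\|v\|$ by the ultrametric inequality.
\end{proof}

We now recall the notation of~\cite{Poineau}. Let $\bT=(T_{1},\dots,T_{n})$. The points~$y$ of~$\An{n}$ are the multiplicative semi-norms $P\mapsto|P(y)|$ on~$k[\bT]$ that extend the absolute value of~$k$, and the functions $y\mapsto|P(y)|$ are continuous. For a non-empty subset~$S$ of~$\An{n}$, put $\|P\|_{S}=\sup_{y\in S}|P(y)|$.

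Order~$\N^n$ by total degree first, and then lexicographically. For $\bd\in\N^n$, the monomials of exponent at most~$\bd$ span a finite-dimensional space~$k[\bT]_{\le\bd}$. For $R\subset\R_{+}$, let $\Ss_{\bd,R}$ be the family of finite intersections of sets $\{|P|\le r\}$ with $P\in k[\bT]_{\le\bd}$ and $r\in R$. Put $\Ss_{\bd}=\Ss_{\bd,\R_{+}}$.

\begin{theorem}[\cite{Poineau}, theorem~2.2]\label{thm:main}
Let $K\subset\An{n}$ be compact and non-empty, and let $\bd\in\N^n$. Exactly one set $S\in\Ss_{\bd}$ contains~$K$ and satisfies
\begin{equation}\label{eq:norms}
\|P\|_{S}=\|P\|_{K}\quad\text{for all } P\in k[\bT]_{\le\bd}.
\end{equation}
It is given by
\begin{equation}\label{eq:hull}
S=\bigcap_{P\in k[\bT]_{\le\bd}}\{|P|\le\|P\|_{K}\},
\end{equation}
and it lies in~$\Ss_{\bd,R}$, where $R=\{\|P\|_{K} \mid P\in k[\bT]_{\le\bd}\}$.
\end{theorem}
\begin{proof}
Let $P_{1},\dots,P_{N}$ be given by lemma~\ref{lem:gen} for the semi-norm~$\|.\|_{K}$ on~$k[\bT]_{\le\bd}$. The set
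\[S=\bigcap_{1\le i\le N}\{|P_{i}|\le\|P_{i}\|_{K}\}\]
lies in~$\Ss_{\bd,R}$ and contains~$K$. Decompose $P\in k[\bT]_{\le\bd}$ as $\sum a_{i}P_{i}$ according to the lemma. For every $y\in S$, we have
\[|P(y)|\le\max_{i}|a_{i}|\,|P_{i}(y)|\le\max_{i}\|a_{i}P_{i}\|_{K}\le\|P\|_{K}.\]
This proves both~\eqref{eq:norms} and~\eqref{eq:hull}.

Suppose that $S'\in\Ss_{\bd}$ also contains~$K$ and satisfies~\eqref{eq:norms}. Then $S'\subset S$ by~\eqref{eq:hull}. Conversely, each inequality defining~$S'$ holds on~$K$, hence on~$S$ by~\eqref{eq:norms}. Thus $S'=S$.
\end{proof}

The order on the monomials plays no part in this proof: $k[\bT]_{\le\bd}$ may be replaced by any finite-dimensional space of polynomials.

\begin{remark}\label{rem:compare}
The $N$~vectors of lemma~\ref{lem:gen} span~$V$, so they form a basis and the coefficients are unique. The conclusion therefore amounts to
\begin{equation}\label{eq:orth}
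\Big\|\sum_{i}a_{i}e_{i}\Big\|=\max_{i}|a_{i}|\,\|e_{i}\|\quad\text{for all } a_{1},\dots,a_{N}\in k.
\end{equation}
This is the classical existence of orthogonal, or separated, bases (see~\cite{BGR}, \S~2.4.4, and~\cite{HHM}, proposition~12.1). The shortest earlier proof known to us is the one written in~\cite{Hrushovski}, lemma~2.6 and the paragraphs before it. It has three steps:
\begin{enumerate}
\item the span of an orthogonal family is spherically complete, because its balls are products of discs;
\item the distance from a vector to a spherically complete subspace is attained;
\item the remainder of a best approximation extends the orthogonal family.
\end{enumerate}
Orthogonality and spherical completeness thus have to be carried up the dimensions together. The proof in~\cite{Poineau} performs versions of steps~(2) and~(3), after passing to a separated completion, and refers to~\cite{BGR} for spherical completeness. Another proof splits off an orthogonal complement by means of A.~Ingleton's Hahn--Banach theorem~\cite{Ingleton}, which requires an induction of its own (see~\cite{Morillon}, \S\S~4 and~5).

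In the argument above, step~(1) disappears and step~(2) is only needed for a line. In place of step~(3), we lift generators from a quotient, at the sole cost of introducing the quotient semi-norm. No space other than~$k$ has to be spherically complete, no linear independence has to be checked, and vectors of semi-norm zero need no separate treatment.
\end{remark}

\begin{remark}\label{rem:credit}
Lemma~\ref{lem:line} is the one-dimensional case of the standard argument for step~(2). Dividing by one generator and lifting the others to smallest representatives is an old device, which we borrow from C.~Hermite's reduction of lattices and from the structure theory of finite abelian groups. Over valued fields, quotients also appear in A.~Chernikov and A.~Mennen's description of the submodules of~$k^N$ over the valuation ring (\cite{CM}, \S~3). Their proof rests on an intersection property for convex sets in every dimension. We have not found the above proof of lemma~\ref{lem:gen} in the literature, although it is elementary enough to have been noticed before.
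\end{remark}

On the line, the theorem yields the more precise statement of~\cite{Poineau}, theorem~1.2. Write $x\le y$ if $|P(x)|\le|P(y)|$ for all $P\in k[T]$. We use two standard facts about~$\An{1}$, which hold over any complete field and underlie the original proof too (see~\cite{Berkovich}, \S\S~1.4 and~4.2). First, for $Q$ irreducible and $r\ge0$, the set $\{|Q|\le r\}$ has a greatest element~$\eta_{Q,r}$. Second, two such sets are disjoint or nested. For $d\ge1$, let $D_{d}$ be the set of the points~$\eta_{Q,r}$ with $\deg Q\le d$.

\begin{corollary}
Let $x\in\An{1}$ and $d\ge1$. Exactly one point $x_{d}\in D_{d}$ satisfies $|P(x_{d})|=|P(x)|$ for all $P\in k[T]_{\le d}$. It is the least element of $\{y\in D_{d}\mid y\ge x\}$.
\end{corollary}
\begin{proof}
Take $P_{1},\dots,P_{N}$ and~$S$ as in the proof of theorem~\ref{thm:main}, for $K=\{x\}$. As $Q$ runs through the irreducible factors of the~$P_{i}$, the sets $\{|Q|\le|Q(x)|\}$ form a finite non-empty family. They all contain~$x$, so one of them is the smallest. Let $x_{d}\in D_{d}$ be its greatest element. Then $x\le x_{d}$, and $x_{d}\in S$ by multiplicativity. Hence $|P(x)|\le|P(x_{d})|\le|P(x)|$ for all $P\in k[T]_{\le d}$.

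Let $y=\eta_{Q,r}$ with $\deg Q\le d$. If $y\ge x$, then $|Q(x_{d})|=|Q(x)|\le r$, so $x_{d}\le y$. Finally, if $y'\in D_{d}$ agrees with~$y$ on~$k[T]_{\le d}$, then $|Q(y')|\le r$, so $y'\le y$. By symmetry $y'=y$, which proves uniqueness.
\end{proof}

\section{Definability of types}

We end with the application to semi-algebraic sets. The passage from~\eqref{eq:orth} to definability is an argument of F.~Delon~\cite{Delon}, which is reproduced in~\cite{CKD}.

\begin{definition}
The \textbf{strictly semi-algebraic} subsets of~$\An{m}$, or of~$k^m$, are the members of the boolean algebra generated by the sets $\{|F|\le|G|\}$, where $F$ and~$G$ are polynomials over~$k$.
\end{definition}

Let $\bU=(U_{1},\dots,U_{m})$. For $x\in\An{n}$ and $y\in k^m$, let $(x,y)$ be the point of~$\An{n+m}$ that sends $F\in k[\bT,\bU]$ to $|F(\bT,y)(x)|$. We write $\Hs(x)$ for the completed residue field of~$x$.

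\begin{theorem}[\cite{Poineau}, theorem~3.5]\label{thm:def}
Let $x\in\An{n}$ satisfy $|\Hs(x)|=|k|$. If $W\subset\An{n+m}$ is strictly semi-algebraic, then so is $\{y\in k^m\mid(x,y)\in W\}$.
\end{theorem}
\begin{proof}
It is enough to treat $W=\{|F|\le|G|\}$. Let $\bd$ bound the degrees of~$F$ and~$G$ in~$\bT$. Let $P_{1},\dots,P_{N}$ be given by lemma~\ref{lem:gen} for the semi-norm $P\mapsto|P(x)|$ on~$k[\bT]_{\le\bd}$, and choose $c_{i}\in k$ with $|c_{i}|=|P_{i}(x)|$. Write
\[F=\sum_{i}F_{i}(\bU)\,P_{i}(\bT)\quad\text{and}\quad G=\sum_{i}G_{i}(\bU)\,P_{i}(\bT).\]
By~\eqref{eq:orth}, the point $(x,y)$ lies in~$W$ exactly when $\max_{i}|c_{i}F_{i}(y)|\le\max_{j}|c_{j}G_{j}(y)|$. The set in question is therefore
\[\bigcap_{i}\bigcup_{j}\,\{|c_{i}F_{i}|\le|c_{j}G_{j}|\}.\qedhere\]
\end{proof}

\begin{remark}
Suppose in addition that $k$ is algebraically closed. Every formula in the language of valued fields is then equivalent to a boolean combination of inequalities $|F|\le|G|$. This is quantifier elimination, which goes back to A.~Robinson~\cite{Robinson} for a non-trivial valuation and is that of algebraically closed fields for the trivial one. Theorem~\ref{thm:def} thus says that, for each formula~$\varphi(\bT,\bU)$, the set of $y\in k^m$ such that $\varphi(\bT,y)$ belongs to the type of~$x$ is definable over~$k$. In other words, this type is definable. When $|k|=\R_{+}$, the conclusion holds for every point of~$\An{n}$, as was shown by E.~Hrushovski and F.~Loeser (\cite{HL}, \S~14.1).
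\end{remark}

\end{document}
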